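\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\step}[1]{\par\underline{\emph{#1}}:}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result*}{Main result}

\begin{document}

\title{Sharp asymptotics, uniqueness, and stability\\ of high-energy waves in FPU-type chains}
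\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic and solitary traveling waves in FPU-type chains with convex interaction potential. For every superpolynomial potential, singular or not, each localized high-energy wave is given by a single binary collision up to an explicit error, whose order is optimal under a mild condition at the origin. For forces that grow like $r^\mu\exp(r)$, this replaces the algebraic error bounds of Herrmann by the exact, exponentially small order. We also prove that a strictly convex potential admits at most one nonnegative solitary wave for each supersonic speed, identify the high-energy limit for polynomial forces, and show that fast solitary waves are asymptotically stable if the potential is superpolynomial and sufficiently regular.
\end{abstract}

\noindent Keywords: \emph{nonlinear lattice waves, high-energy limit, optimal error bounds, uniqueness, stability}

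\smallskip\noindent MSC (2020): 37K60, 37K40, 45G10, 74H10

{\scriptsize\tableofcontents}

\section{Introduction}

Traveling waves in the Fermi-Pasta-Ulam or FPU-type chain
\begin{align}\label{Eqn:FPU}
\dot r_j=v_{j+1}-v_j\,,\qquad \dot v_j=f(r_j)-f(r_{j-1})\,,\qquad f:=\Phi'\,,
\end{align}
are the simplest mechanism by which a nonlinear lattice transports energy without loss. The ansatz $r_j(t)=R(j-\si t)$, $v_j(t)=-\si V(j-\frac12-\si t)$ leads to advance-delay-differential equations for the distance profile $R$ and the velocity profile $V$. Their integrated form is
\begin{align}\label{Eqn:TW}
\si^2V=\chi\ast f(R)\,,\qquad R=\chi\ast V\,,\qquad\text{and hence}\qquad \si^2R=\La\ast f(R)\,,
\end{align}
where $\si>0$ is the wave speed, $\chi$ the indicator function of $[-\frac12,\frac12]$, and $\La(x)=\max\{0,1-|x|\}$ the tent map. The constants of integration vanish for solitary waves, and for periodic waves we set them to zero as in \cite{Her17}.

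Solutions to \eqref{Eqn:TW} exist for many potentials \cite{FW94,Her10}, but for non-integrable chains their shape, uniqueness, and stability have mainly been understood in two limits. Near-sonic waves were analyzed by Friesecke and Pego \cite{FP99,FP02,FP04}. In the high-energy limit, waves approach those of the hard-sphere model provided that the potential is steep enough \cite{FM02,Tre04}. Herrmann and Matthies quantified this convergence for algebraic singularities \cite{HM15} and then obtained local uniqueness and stability \cite{HM17,HM19}. Herrmann \cite{Her17} treated forces with
\begin{align}\label{Eqn:ExpClass}
f(r)=r^\mu\exp(r)\big(1+O(1/r)\big)\qquad\text{as}\quad r\to\infty\,.
\end{align}
He showed that the unimodal periodic waves which maximize the potential energy under the constraint $\|V\|_2=1/\delta$ are close to a rescaled Toda soliton. The relative errors are $O(\delta^{1+1/p})$ for $V$ in $\mathsf{L}^p$, $O(\delta^2)$ for $R$, and $O(\delta)$ for $\si$.

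Each of these quantitative results rescales the wave according to one particular growth law. In this paper we avoid rescaling and compare the wave directly with the collision of two particles. This works for all superpolynomial potentials and yields error bounds from above and from below. A second argument, which involves no small parameter, settles the uniqueness of supersonic solitary waves.

\subsection{Localized waves and hard-sphere limit}

The potential $\Phi$ is continuously differentiable on $(-\infty,r_*)$, where $0<r_*\le\infty$.

\begin{assumption}[convexity of the potential]\label{Ass:Pot}
The force $f=\Phi'$ is positive and nondecreasing on $(0,r_*)$, and we have $\Phi(0)=0$ as well as $f(r)=O(r)$ as $r\searrow0$.
\end{assumption}

This assumption is in force throughout the paper. We call $\Phi$ \emph{superpolynomial} if
\begin{align}\label{Eqn:Super}
\frac{\Phi(\theta A)}{\Phi(A)}\quad\xrightarrow{\;A\nearrow r_*\;}\quad0\qquad\text{for all}\quad 0<\theta<1\,.
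\end{align}
By convexity, this means $rf(r)/\Phi(r)\to\infty$ if $r_*=\infty$, and just $\Phi(r)\to\infty$ if $r_*<\infty$. With $k(r):=f(r)/r$ and $r_0:=\min\{1,r_*/4\}$, condition \eqref{Eqn:Super} implies
\begin{align}\label{Eqn:K}
\sup_{0<r\le s}k(r)+\int_{r_0}^s\frac{k(r)}{r}\dd r\le Ck(s)\qquad\text{for}\quad r_0\le s<r_*
\end{align}
and
\begin{align}\label{Eqn:Kappa}
\kappa_\theta:=\frac{A^2}{\Phi(A)}\,\sup_{0<r\le\theta A}k(r)\quad\xrightarrow{\;A\nearrow r_*\;}\quad0\qquad\text{for all}\quad0<\theta<1\,,
\end{align}
see Appendix \ref{app}.

A \emph{localized wave} with half-period $2\le L\le\infty$ and amplitude $0<A<r_*$ is a solution to \eqref{Eqn:TW} such that $R$ is continuous, nonnegative, even, $2L$-periodic, and nonincreasing on $[0,L)$, with
\begin{align*}
R(0)=A\,,\qquad R(L-1)\le\tfrac12A\,.
\end{align*}
The last condition excludes constant and nearly constant profiles. For $L=\infty$ we replace it by $R(\infty)=0$. No variational characterization is required. For small $\delta$, the maximizers from \cite{Her17} are localized waves with $A=1/\delta+O(1)$, see Propositions 2 and 5 in that paper.

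We write $\|\cdot\|_p$ for the Lebesgue norm on $(-L,L)$. Unless stated otherwise, the constants $c,C>0$ depend on $\Phi$ only, $X\asymp Y$ means $cY\le X\le CY$, and limits refer to $A\nearrow r_*$. They are uniform with respect to $L$ and the choice of the wave.

\begin{proposition}[existence and concentration of localized waves]\label{Prop:Existence}
Every localized wave satisfies
\begin{align}\label{Eqn:Apriori}
\|R'\|_\infty\le\tfrac43A\,,\qquad \tfrac34\Phi(A)\le\si^2A^2\le Af(A)\,.
\end{align}
If $\Phi$ is superpolynomial and $A$ is sufficiently close to $r_*$, then a localized wave with amplitude $A$ exists for every $2\le L\le\infty$. For each such wave, the force profile $F:=\si^{-2}f(R)$ obeys
\begin{align}\label{Eqn:Conc}
\frac1A\int_{-L}^LF\dd x\to1\,,\qquad \frac1A\int_\eta^LF\dd x\to0\quad\text{for all}\quad0<\eta\le1\,,
\end{align}
so that $\|R/A-\La\|_\infty\to0$. Moreover, we have $-R'\ge\frac12R$ on $[\frac12,L-1)$.
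\end{proposition}

The proof is given in Appendix \ref{app}.

\subsection{Main result and discussion}

For a given amplitude $A$ we define an effective particle diameter and an approximate speed by
\begin{align}\label{Eqn:DefD}
d:=\int_0^A\frac{\dd r}{\sqrt{1-\Phi(r)/\Phi(A)}}\,,\qquad\ol\si:=\frac{2\sqrt{\Phi(A)}}{d}\,.
\end{align}
The \emph{collision profile} $Y$ is given by
\begin{align*}
\int_{Y(x)}^A\frac{\dd r}{\sqrt{1-\Phi(r)/\Phi(A)}}=d\,|x|\quad\text{for}\quad|x|\le1\,,\qquad Y(x)=d\,(1-|x|)\quad\text{for}\quad|x|\ge1\,.
\end{align*}
It solves the two-particle equation $\ol\si^2Y''=-2f(Y)$ on $[-1,1]$ with $Y(0)=A$ and $Y(\pm1)=0$. The approximate profiles are
\begin{align}\label{Eqn:App}
\ol V(x):=\tfrac12Y'(x-\tfrac12)-\tfrac12Y'(x+\tfrac12)\,,\qquad \ol R(x):=Y(x)-\tfrac12Y(x-1)-\tfrac12Y(x+1)\,,
\end{align}
and their accuracy is measured by
\begin{align}\label{Eqn:DefEps}
\eps:=\frac{2}{\Phi(A)^2}\int_0^Af(r)\,\Phi\big(\min\{r,d-r\}\big)\dd r\,.
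\end{align}
We set $\eps_+:=\eps$ if $k(r)\le Ck(s)$ holds for all sufficiently small $0<r\le s$. This is the case whenever $f$ is comparable to a power near the origin, and in particular if $\Phi''(0)>0$. Otherwise we set $\eps_+:=\eps+1/\Phi(A)$.

Our findings are stated precisely in Theorems \ref{Thm:App}, \ref{Thm:Uni}, and \ref{Thm:Stab} and their corollaries. In short, they read as follows.

\begin{result*}\quad
\begin{enumerate}
\item For any superpolynomial potential we have $\eps_+\to0$, and every localized wave with amplitude close to $r_*$ satisfies
\begin{align}\label{Eqn:Upper}
\|V-\ol V\|_p+\|R-\ol R\|_p\le CA\eps_+\,,\qquad 0\le\si/\ol\si-1\le C\eps_+
\end{align}
for all $1\le p\le\infty$ and $2\le L\le\infty$. The atomic velocities obey the two-sided estimate
\begin{align}\label{Eqn:Sharp}
c\,\eps\le\frac{\|\si V-\ol\si\ol V\|_p}{\|\si V\|_p}\le C\eps_+\,.
\end{align}
\item Condition \eqref{Eqn:Super} is necessary for the convergence to the tent map. For forces of polynomial growth, the normalized solitary waves converge instead to the unique wave of the homogeneous chain.
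\item If $f$ is strictly increasing on $[0,r_*)$, then for each supersonic speed there is, up to shifts, at most one nonnegative solitary wave.
\item If $\Phi$ is superpolynomial with $\Phi''>0$ on $[0,r_*)$ and $\Phi\Phi''\le Cf^2$ near $r_*$, then this wave exists and is asymptotically stable for all large speeds.
\end{enumerate}
\end{result*}

For the forces \eqref{Eqn:ExpClass} and $A=1/\delta+O(1)$, Corollary \ref{Cor:Rates} gives
\begin{align*}
\eps_+\asymp\eps\asymp\exp(-1/\delta)\cdot\begin{cases}\delta^{-1}&\text{for }\mu>-1\,,\\ \delta^{-1}|\ln\delta|&\text{for }\mu=-1\,,\\ \delta^{\mu}&\text{for }\mu<-1\,.\end{cases}
\end{align*}
All three algebraic bounds from \cite{Her17} are thus replaced by an exponentially small one, and \eqref{Eqn:Sharp} determines even its algebraic prefactor. In \cite{Her17}, exponential accuracy was observed for the Toda chain only. The price is that \eqref{Eqn:App} involves a quadrature and is parametrized by $A$ instead of $\delta$. Corollary \ref{Cor:Range} characterizes the potentials for which the Toda soliton still describes the transition layers to leading order.

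For a singularity of order $\alpha>0$ at $r_*=1$ and $h:=1-A$, we find $\eps\asymp h^{\alpha+\min\{\alpha,2\}}$, with an additional logarithm if $\alpha=2$. The formulas in \cite{HM15} require $\alpha>1$ and come with the error bound $O(h^\alpha)$.

The binary collision approximation is a known heuristic for granular chains \cite{RL04}. Its rigorous counterparts are the asymptotic ODEs in \cite{HM15,Her17}, and the idea of recovering the entire wave from the tip by convolution is due to \cite{HM19}. What is new in \S\ref{sect:Asymp} is the use of an exact energy balance whose defect can be estimated by monotonicity alone.

The uniqueness of unimodal waves was conjectured by Herrmann and Matthies \cite{HM17,HM21}. They proved it for bilinear forces \cite{HM21} and, in a local sense, for fast waves with singular potential \cite{HM17,HM19}. Theorem \ref{Thm:Uni} assumes neither symmetry nor unimodality. For many potentials the sign condition is redundant as well, for instance for $f(r)=r+r^2$ and for Hertzian forces $f(r)=\max\{r,0\}^n$ with $n>1$. The proof combines sliding and moving-plane arguments \cite{BN91,CLO06} with the classical fact that log-concave kernels preserve the property of having at most one sign change \cite{Kar68}. Such kernels have been used to study linearizations at solitary waves by Albert \cite{Alb92} and by Albert and Levandosky \cite{AL26}, and the nondegeneracy part of Theorem \ref{Thm:Uni} is a result of that type. Log-concavity also enters the recent work \cite{XZZ26} on the Choquard equation.

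Theorem \ref{Thm:Stab} extends the weighted stability result of \cite{HM19} to non-singular potentials and to singularities of order $0<\alpha\le1$, which were left open there. The notion of stability, the Floquet point of view, and the use of the energy in the nonlinear step go back to \cite{FP02,FP04}.

We do not prove the uniqueness of periodic waves, and the stability of solitary waves with moderate speed remains open.

\section{Asymptotic analysis}\label{sect:Asymp}

Unless stated otherwise, $\Phi$ is superpolynomial in this section and $A$ is sufficiently close to $r_*$. For a localized wave with force profile $F=\si^{-2}f(R)$ we set
\begin{align*}
m:=\int_{-L}^LF\dd y\,,\qquad M(x):=2\int_0^xF\dd y\,,\qquad N(x):=\int_x^LF\dd y\,,
\end{align*}
and for $0\le x\le1$ we further define
\begin{align*}
J(x):=\int_{1-x}^{1+x}F\dd y\,,\qquad J_0(x):=\int_{1-x}^1F\dd y\,,\qquad U(x):=A-\int_0^xM\dd y\,.
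\end{align*}
Since $F$ is nonincreasing on $[0,L)$, the functions $M$ and $U$ are concave on $[0,1]$, and $J_0\le J\le2J_0$. From $R=\La\ast F$ we obtain $A\le m$ and
\begin{align}\label{Eqn:RPrime}
-R'(x)=\int_{x-1}^xF\dd y-\int_x^{x+1}F\dd y\,,
\end{align}
so $|R'|\le m$ holds everywhere. On $[0,1]$ we have
\begin{align}\label{Eqn:U}
-R'=M-J\,,\qquad U(1)=0\,,\qquad R(x)\ge U(x)\ge A(1-x)\,,
\end{align}
where the second identity is just $A=(\La\ast F)(0)$. Differentiation now verifies the \emph{energy balance}
\begin{align}\label{Eqn:Energy}
\tfrac14\si^2M(x)^2+\Phi\big(R(x)\big)=\Phi(A)+\si^2\int_0^xFJ\dd y\qquad\text{for}\quad0\le x\le1\,.
\end{align}
None of these relations requires \eqref{Eqn:Super}.

\subsection{Overlap of neighboring forces}

Without the last term, \eqref{Eqn:Energy} would express the conservation of energy in a binary collision. We measure the defect by the \emph{overlap}
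\begin{align*}
\om:=\frac1{m^2}\int_0^1F(x)\,N(1-x)\dd x\,.
\end{align*}
Below we often use that $m/A\to1$ and $M(\frac12)/m\to1$ hold by \eqref{Eqn:Conc}.

\begin{lemma}[elementary estimates]\label{Lem:Elem}
We have
\begin{align}\label{Eqn:Tail}
\om\to0\,,\qquad N(1)\le Cm\om\,,\qquad N(2)\le\tfrac12N(1)\,.
\end{align}
For $0\le x\le1$ we also have $\frac13M(x)\le-R'(x)\le M(x)$ and
\begin{align}\label{Eqn:PhiN}
c\,\si^2m\int_x^1F\dd y\le\Phi\big(R(x)\big)\le2\si^2mN(x)\,.
\end{align}
\end{lemma}

\begin{proof}
\step{Tails} The monotonicity of $N$ gives $\frac12M(1)N(1)\le m^2\om\le mN(\frac12)$, where for the upper bound we split the integral at $x=\frac12$. This proves the first two claims. By \eqref{Eqn:Kappa} and Proposition \ref{Prop:Existence} we have $F\le o(1)R$ on $[1,L)$, and Fubini's theorem yields $\int_2^LR\dd x\le\int_1^{L+1}F\dd x\le2N(1)$. The third claim follows.

\step{Slope} For $x\le\frac12$ we have $J(x)\le2xF(\frac12)\le8xN(\frac14)=o(m)x$ and $M(x)\ge xM(1)$. For $x\ge\frac12$ we have $J(x)\le\frac12m$ and $M(x)\ge m-o(m)$. Hence $J\le\frac23M$ holds on $[0,1]$.

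\step{Potential energy} The bound for the slope implies
\begin{align*}
\Phi\big(R(x)\big)\ge\frac{\si^2}3\int_x^1FM\dd y=\frac{\si^2}{12}\big(M(1)^2-M(x)^2\big)\ge\frac{\si^2}6M(1)\int_x^1F\dd y\,.
\end{align*}
On the other hand, $\Phi(R(x))\le\Phi(R(L))+\si^2mN(x)$ and $\Phi(R(L))\le\si^2R(L)F(L)\le\si^2mN(1)$.
\end{proof}

\subsection{Comparison with the binary collision}

The counterpart of $M$ is $\ol M:=-Y'$. This function is odd, it is nondecreasing and concave on $[0,\infty)$, and it equals $d$ on $[1,\infty)$.

\begin{proposition}[approximation in terms of the overlap]\label{Prop:Tip}
We have
\begin{align}\label{Eqn:Tip1}
1\le\si/\ol\si\le1+C\om\,,\qquad|m-d|+\sup_{|x|\le2}\big|M(x)-\ol M(x)\big|\le CA\om\,,
\end{align}
and in particular $\si^2m^2\asymp\Phi(A)$. Moreover,
\begin{align}\label{Eqn:Tip2}
\si M(2)\ge(1+c\,\om)\,\ol\si d\,.
\end{align}
\end{proposition}

\begin{proof}
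\step{Energy defect} On $[0,1]$ we consider
\begin{align*}
E:=\tfrac14\si^2M^2+\Phi(U)-\Phi(A)\,.
\end{align*}
It satisfies $E(0)=0$ and $E'=(f(R)-f(U))M\ge0$. Since $J_0(x)/x$ is nondecreasing and $M(x)/x$ is nonincreasing, the quotient $J_0/M$ is nondecreasing. The same is then true for the quotient of $\int_0^xFJ_0\dd y$ and $\int_0^xFM\dd y=\frac14M(x)^2$. Using \eqref{Eqn:Energy} and $U\le R$ we conclude
\begin{align}\label{Eqn:Defect}
0\le E(x)\le2\si^2\int_0^xFJ_0\dd y\le2\si^2\frac{M(x)^2}{M(1)^2}\int_0^1FJ_0\dd y\le C\om\,\si^2M(x)^2\,.
\end{align}
The defect is therefore small relative to the kinetic term, even near the turning point $x=0$.

\step{Change of variables} Both $U$ and $Y$ decrease strictly from $A$ to $0$ on $[0,1]$, so $Y(\xi(x))=U(x)$ defines an increasing bijection $\xi$ of $[0,1]$. The definition of $Y$ gives $\frac14\ol\si^2\ol M(\xi)^2=\Phi(A)-\Phi(U)=\frac14\si^2M^2-E$, and \eqref{Eqn:Defect} turns into
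\begin{align*}
\frac{\ol\si}\si\le\xi'(x)=\frac{M(x)}{\ol M(\xi(x))}\le(1+C\om)\frac{\ol\si}\si\qquad\text{for}\quad0<x\le1\,.
\end{align*}
Integration over $[0,1]$ provides the estimate for the speed. It follows that $\xi'=1+O(\om)$ and $\xi(x)=x(1+O(\om))$. Monotonicity and concavity imply $\ol M(x)\le\ol M(\lambda x)\le\lambda\ol M(x)$ for $x\ge0$ and $\lambda\ge1$, so $M=\ol M(1+O(\om))$ holds on $[0,1]$. For $1\le x\le2$, both $M(x)$ and $m$ differ from $M(1)$ by at most $2N(1)\le Cm\om$. This proves \eqref{Eqn:Tip1}.

\step{Lower bound} We have $J(x)\ge N(1-x)-N(1)$, so \eqref{Eqn:Energy} and \eqref{Eqn:PhiN} yield
\begin{align*}
E(1)=\si^2\int_0^1FJ\dd x-\Phi\big(R(1)\big)\ge\si^2\big(m^2\om-3mN(1)\big)\,.
\end{align*}
By \eqref{Eqn:Tail} we also have $M(2)\ge M(1)+N(1)$. Together with $E(1)\ge0$ and $M(1)\ge\frac12m$ this gives
\begin{align*}
\tfrac14\si^2M(2)^2-\Phi(A)\ge\tfrac1{12}E(1)+\tfrac14\si^2mN(1)\ge\tfrac1{12}\si^2m^2\om\,,
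\end{align*}
and \eqref{Eqn:Tip2} follows from $\Phi(A)=\frac14\ol\si^2d^2$.
\end{proof}

\subsection{Scaling of the overlap}

The overlap is defined in terms of the unknown wave. We now show that its order of magnitude is determined by $\Phi$ and $A$.

\begin{proposition}[scaling relation for $\om$]\label{Prop:Scaling}
We have $c\,\eps\le\om\le C\eps_+$.
\end{proposition}

\begin{proof}
\step{Preliminaries} For $t\ge A$ we set
\begin{align*}
\Pi(t):=\frac1{\Phi(A)^2}\int_0^Af(r)\,\Phi\big(\min\{A,t-r\}\big)\dd r=\frac2{\Phi(A)^2}\int_0^Af(r)\,\Phi\big(\min\{r,t-r\}\big)\dd r\,.
\end{align*}
Both expressions equal the integral of $f(r)f(s)/\Phi(A)^2$ over the set of all $(r,s)\in[0,A]^2$ with $r+s\le t$. By the second one, $\Pi$ is Lipschitz continuous on $[A,\frac32A]$ with constant $2f(\frac34A)/\Phi(A)$, which is $o(1/A)$ due to \eqref{Eqn:Kappa}. Hence \eqref{Eqn:Tip1} implies
\begin{align}\label{Eqn:PiEps}
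\Pi(m)=\Pi(d)+o(\om)=\eps+o(\om)\,,
\end{align}
and it remains to compare $\om$ with $\Pi(m)$. We also note that
\begin{align*}
\om\le\om_0+\frac{N(1)}m\,,\qquad\text{where}\quad\om_0:=\frac1{m^2}\int_0^1FJ_0\dd x\,.
\end{align*}

\step{Upper bound for $\om_0$} Since $J_0$ and $M$ are nondecreasing, Chebyshev's integral inequality with weight $F$ gives $\int_0^1FJ_0M\dd x\ge\frac12M(1)\int_0^1FJ_0\dd x$. From $\La(\cdot)+\La(\cdot-1)\le1$ we get $R(1-x)\le m-R(x)$ for $0\le x\le1$. Lemma \ref{Lem:Elem} therefore yields
\begin{align*}
\om_0\le\frac C{m^3}\int_0^1F|R'|J_0\dd x\le\frac C{\si^4m^4}\int_0^1f(R)\,|R'|\,\Phi\big(\min\{A,m-R\}\big)\dd x\le C\,\Pi(m)\,.
\end{align*}

\step{Upper bound for $N(1)$} The number $k_1:=\si^{-2}\sup_{0<r\le R(1)}k(r)$ tends to zero, and Fubini's theorem gives
\begin{align*}
N(1)\le k_1\int_1^LR\dd x\le k_1\Big(\int_0^1\tfrac12x^2F\dd x+2N(1)\Big)\,,\qquad\text{so}\qquad N(1)\le k_1\int_0^1x^2F\dd x\,.
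\end{align*}
Fix $0<x\le1$. On $[1-x,1-\frac12x]$ we have $R\ge s:=\max\{R(1),\frac12Ax\}$ by \eqref{Eqn:U}. If $s\ge r_0$, then \eqref{Eqn:K} shows $F\ge ck_1Ax$ on this interval, and hence
\begin{align*}
k_1x^2\le CJ_0(x)/m\,.
\end{align*}
In the case $\eps_+=\eps$, the inequality $k(r)\le Ck(\tilde r)$ holds for all $r\le\tilde r$, so the same conclusion is valid for $s<r_0$. In the remaining case, $s<r_0$ implies $k_1x^2\le C/(\si^2A^2)\le C/\Phi(A)$. Integration against $F$ gives $N(1)/m\le C\om_0+C(\eps_+-\eps)$. Together with \eqref{Eqn:PiEps} we obtain $\om\le C\eps_+$.

\step{Lower bound for $\om$} Let $\Psi$ coincide with $\Phi$ on $[0,\frac12m]$ and be affine with slope $f(\frac12m)$ on $[\frac12m,\infty)$. This function is convex and increasing, satisfies $\Psi\le\Phi$ on $[0,A]$, and has Lipschitz constant at most $C\si^2m$. For $0\le t\le1$ we have
\begin{align*}
R(1-t)\ge\int_{t-1}^{1-t}(t+y)F(y)\dd y=t\,M(1-t)\ge mt-2N(1-t)\,,
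\end{align*}
so \eqref{Eqn:PhiN} provides
\begin{align}\label{Eqn:Psi}
\Psi(mt)\le C\si^2mN(1-t)\,.
\end{align}
For $0\le x\le1$, the evenness of $F$ and the identity $|x-y|+|x+y|=2\max\{x,|y|\}$ imply
\begin{align*}
m-R(x)=\int_{-L}^L\min\{1,|x-y|\}F(y)\dd y\le2\int_0^L\max\big\{x,\min\{y,1\}\big\}F(y)\dd y\,.
\end{align*}
We apply Jensen's inequality with the probability density $2F/m$ on $(0,L)$ and then use \eqref{Eqn:Psi} and \eqref{Eqn:Tail}. The result is
\begin{align*}
\Psi\big(m-R(x)\big)\le\Psi(mx)+\frac2m\int_0^L\Psi\big(m\min\{y,1\}\big)F(y)\dd y\le C\si^2m\big(N(1-x)+m\om\big)\,.
\end{align*}
Finally, we have $\Phi(\min\{r,m-r\})\le\Psi(m-r)$. The substitution $r=R(x)$ for $r\ge R(1)$ leads to
\begin{align*}
\tfrac12\Phi(A)^2\,\Pi(m)\le\si^2m\int_0^1F\,\Psi(m-R)\dd x+\Phi\big(R(1)\big)\Psi(m)\le C\si^4m^4\om\,,
\end{align*}
where the last term has been estimated by \eqref{Eqn:Tail}, \eqref{Eqn:PhiN}, and \eqref{Eqn:Psi}. Thus $\Pi(m)\le C\om$, and \eqref{Eqn:PiEps} gives $\eps\le C\om$.
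\end{proof}

\subsection{Approximation formulas and their range of validity}

\begin{theorem}[approximation with optimal error]\label{Thm:App}
Let $\Phi$ be superpolynomial. Then $\eps_+\to0$, and there exist constants $c,C>0$ and $A_0<r_*$ such that \eqref{Eqn:Upper} and \eqref{Eqn:Sharp} hold for all $1\le p\le\infty$, all $2\le L\le\infty$, and every localized wave with amplitude $A\ge A_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop:Scaling} and $\om\to0$, it suffices to prove all estimates with $\om$ in place of $\eps$ and $\eps_+$.

\step{Upper bounds} We have $2V(x)=M(x+\frac12)-M(x-\frac12)$, and the same formula links $\ol V$ and $\ol M$. Hence \eqref{Eqn:Tip1} gives $|V-\ol V|\le CA\om$ on $[-\frac32,\frac32]$. On $[\frac32,L)$ the function $\ol V$ vanishes, while both the supremum and the integral of $V$ are bounded by $2N(1)\le CA\om$. This proves the bound for $V-\ol V$. The bound for $R-\ol R$ follows from Young's inequality because $\ol R=\chi\ast\ol V$ is supported in $[-2,2]$. The speed has been estimated in \eqref{Eqn:Tip1}, and since $\|V\|_p\asymp A$ we also obtain the upper bound in \eqref{Eqn:Sharp}.

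\step{Lower bound} With $L':=\min\{L,\frac52\}$ we have $\int_{-L'}^{L'}V\dd x\ge M(2)$ and $\int_{-L'}^{L'}\ol V\dd x=d$. H\"older's inequality and \eqref{Eqn:Tip2} thus yield
\begin{align*}
5\,\|\si V-\ol\si\ol V\|_p\ge\si M(2)-\ol\si d\ge c\,\om\,\ol\si d\,,
\end{align*}
and $\ol\si d\asymp\|\si V\|_p$ completes the proof.
\end{proof}

\begin{corollary}[explicit rates]\label{Cor:Rates}
For forces as in \eqref{Eqn:ExpClass} we have
\begin{align*}
\eps_+\asymp\eps\asymp A^{-\mu}\exp(-A)\int_1^As^\mu\dd s\,.
\end{align*}
If $r_*=1$ and $f(r)\asymp r(1-r)^{-\alpha-1}$ with $\alpha>0$, then $\eps_+=\eps\asymp h^{2\alpha}\int_h^1s^{1-\alpha}\dd s$ holds with $h=1-A$.
\end{corollary}

\begin{proof}
Since $d/A\to1$, we can write \eqref{Eqn:DefEps} as
\begin{align*}
\Phi(A)^2\eps=\Phi(\tfrac12d)^2+2\int_{d-A}^{d/2}f(d-s)\,\Phi(s)\dd s\,.
\end{align*}
In the first case we have $f\ge c\,\Phi$ on $(0,\infty)$. This gives $\Phi(A-s)/\Phi(A)\le\exp(-cs)$ and hence $0\le d-A\le C$. On the domain of integration we therefore have $f(d-s)\asymp\Phi(A)\exp(-s)$, and the formula for $\eps$ follows from $\Phi(s)\asymp s^\mu\exp(s)$ for $s\ge1$. It also implies $1/\Phi(A)\le C\eps$.

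In the second case we have $\Phi(r)\asymp r^2(1-r)^{-\alpha}$ and $1-\Phi(A-s)/\Phi(A)\ge c\min\{1,s/h\}$. Thus
\begin{align*}
0\le d-A\le Ch+C\int_0^1\Big(\frac h{h+s}\Big)^\alpha\dd s\,,
\end{align*}
which is $O(h)$ for $\alpha>1$ and $O(h^{\alpha/2})$ for $\alpha\le1$. Inserting this into
\begin{align*}
\eps\asymp h^{2\alpha}\Big(1+\int_0^{1/2}\frac{(d-A+s)^2}{(h+s)^{\alpha+1}}\dd s\Big)
\end{align*}
yields the claim.
\end{proof}

The Toda soliton provides an independent check. It satisfies $\frac14\|\si V\|_1^2=\Phi(A)+A$, whereas $\frac14\|\ol\si\ol V\|_1^2=\Phi(A)$, in agreement with the rate $A\exp(-A)$. Its velocity profile is a multiple of
\begin{align*}
\Theta_\beta(x):=\tfrac12\tanh\big((x+\tfrac12)/\beta\big)-\tfrac12\tanh\big((x-\tfrac12)/\beta\big)\,.
\end{align*}
We next determine which potentials lead to the hard-sphere limit, and which of them produce this particular shape.

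\begin{corollary}[range of the hard-sphere limit and of the Toda profile]\label{Cor:Range}
Let $\Phi$ satisfy Assumption \ref{Ass:Pot} only, and suppose that a localized wave is given for each $A$ close to $r_*$.
\begin{enumerate}
\item We have $\|R/A-\La\|_\infty\to0$ if and only if $\Phi$ is superpolynomial.
\item In this case, $\|V/A-\Theta_\beta\|_\infty\to0$ holds with some $\beta=\beta(A)\to0$ if and only if there exists $0<\ell=\ell(A)=o(A)$ such that
\begin{align}\label{Eqn:Gamma}
\Phi(A-s\ell)/\Phi(A)\to\exp(-s)\qquad\text{for all}\quad s>0\,.
\end{align}
One can then take $\beta=2\ell/d$.
\end{enumerate}
\end{corollary}

\begin{proof}
\step{Hard-sphere limit} One implication is part of Proposition \ref{Prop:Existence}. Suppose conversely that $R/A\to\La$. Then $\int_0^1xF\dd x\le R(1)=o(A)$, so $M(1)=A+o(A)$ and $F(x)=o(A)$ for each fixed $0<x\le1$. This implies $\Phi(\theta A)\le Af(\theta A)=o(\si^2A^2)$ for all $\theta<1$. Splitting at $x=\frac12$ we also find $\int_0^1FJ\dd x\le M(1)F(\frac12)=o(A^2)$. Hence \eqref{Eqn:Energy} gives $\Phi(A)\ge(\frac14-o(1))\si^2A^2$, and \eqref{Eqn:Super} follows.

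\step{Toda profile} We relate $\beta$ and $\ell$ by $\beta=2\ell/d$ and set
\begin{align*}
S_A(t):=\frac{A-Y(\ell t/d)}\ell\,,\qquad\varphi_A(s):=\frac{\Phi(\max\{0,A-s\ell\})}{\Phi(A)}\,,
\end{align*}
so that $S_A'=\sqrt{1-\varphi_A(S_A)}$ holds for $t\ge0$. By Theorem \ref{Thm:App} we may replace $V/A$ by $\ol V/d$. Since $\ol M(\frac12)/d\to1$, and since $S_A'$ is odd, monotone, and bounded by $1$, the convergence $\|V/A-\Theta_\beta\|_\infty\to0$ is equivalent to $S_A'(t)\to\tanh(t/2)$ for all $t>0$.

If this holds, then $S_A(t)\to S(t):=2\ln\cosh(t/2)$ and $\varphi_A(S_A(t))\to\exp(-S(t))$, and \eqref{Eqn:Gamma} follows from the monotonicity of $\varphi_A$. Conversely, assume \eqref{Eqn:Gamma}. Convexity gives $1-\varphi_A(s)\ge c\min\{s,1\}$, so $S_A^{-1}(s)=\int_0^s(1-\varphi_A)^{-1/2}\dd\tilde s$ tends to $S^{-1}(s)$ by dominated convergence. Therefore $S_A\to S$ and $S_A'\to S'$.
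\end{proof}

Condition \eqref{Eqn:Gamma} is familiar from de Haan's class $\Gamma$, see \cite{BGT87}. It holds with $\ell=\Phi(A)/f(A)$ for potentials that grow like $\exp(r^\gamma)$ with $\gamma>0$, like $\exp(\exp r)$, or like $\exp(1/(1-r))$. It fails for algebraic singularities.

\section{Uniqueness and stability of solitary waves}

A \emph{solitary wave} is a continuous solution $R\not\equiv0$ to \eqref{Eqn:TW} with $R(\pm\infty)=0$. We call $\si$ \emph{supersonic} if there exist $\varrho>0$ and $0<\vartheta<1$ such that $f$ has Lipschitz constant at most $\vartheta\si^2$ on $[0,\varrho]$. For twice continuously differentiable $\Phi$, this means $\si^2>\Phi''(0)$.

\subsection{Uniqueness at all supersonic speeds}

No growth condition is needed in this subsection. Let $\calK$ be the set of all continuous functions $w$ for which there are no points $x<y$ with $w(x)>0>w(y)$. Equivalently, $w\le0$ holds on $(-\infty,z)$ and $w\ge0$ on $(z,\infty)$ for some $z\in[-\infty,\infty]$. This set is closed under pointwise convergence to continuous limits.

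We use the following \emph{tail principle}. Suppose that $w=\La\ast g$ satisfies $w(+\infty)=0$, that $w\ge0$ on $[X-1,X]$, and that $g\ge\vartheta\min\{w,0\}$ on $[X-1,\infty)$. Then $w\ge0$ on $[X,\infty)$. Indeed, a negative minimum at $x_0>X$ would give $w(x_0)\ge\vartheta w(x_0)$.

\begin{lemma}[persistence of a single sign change]\label{Lem:Sign}
Let $I$ be a compact interval, let $g_s(x)$ be continuous in $(s,x)\in I\times\Rset$, and set $w_s:=\La\ast g_s$. Suppose that there are $X$ and $0<\vartheta<1$ such that for all $s\in I$ we have
\begin{align*}
w_s\not\equiv0\,,\qquad w_s(\pm\infty)=0\,,\qquad\sgn g_s=\sgn w_s\,,\qquad|g_s(x)|\le\vartheta|w_s(x)|\quad\text{for}\quad|x|\ge X-1\,.
\end{align*}
If $w_s\in\calK$ holds for one $s\in I$, then it holds for all $s\in I$. In this case each $w_s$ has at most one zero, and $w_s'>0$ holds at that zero.
\end{lemma}

\begin{proof}
\step{Absence of double zeros} Let $w=w_s\in\calK$, let $z$ be as above, and assume $w(x_0)=w'(x_0)=0$. We claim that $g=g_s$ vanishes on $I_0:=(x_0-1,x_0+1)$. If $z\notin I_0$, then $g$ does not change sign on $I_0$, and the claim follows from $w(x_0)=0$. If $z\in I_0$, we use that
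\begin{align*}
\psi(y):=\frac{\sgn(y-x_0)}{\La(x_0-y)}
\end{align*}
is strictly increasing on $I_0$. The integrand in
\begin{align*}
0=w'(x_0)-\psi(z)w(x_0)=\int_{I_0}\big(\psi(y)-\psi(z)\big)\La(x_0-y)\,g(y)\dd y
\end{align*}
is therefore nonnegative, and the claim follows again. By the sign condition, $w$ vanishes on $I_0$ as well. The set of double zeros is thus both open and closed, and it must be empty because $w\not\equiv0$.

Any zero of $w$ other than $z$ would be a local extremum and hence a double zero. So $w$ has either no zero at all or a single one, at which $w'>0$.

\step{Continuation} The set of all $s\in I$ with $w_s\in\calK$ is closed. To see that it is also open in $I$, let $s_0$ belong to it and enlarge $X$ so that $w_{s_0}(x)\ne0$ for $|x|\ge X-1$. Both $w_s(x)$ and $w_s'(x)$ are continuous in $(s,x)$. For $s$ near $s_0$, the function $w_s$ therefore has the same sign pattern on $[-X,X]$ as $w_{s_0}$, and it has no zero with $X-1\le|x|\le X$. The tail principle, applied to $\pm w_s(\pm\,\cdot)$, shows that no further sign change occurs for $|x|\ge X$. Hence $w_s\in\calK$.
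\end{proof}

\begin{theorem}[uniqueness and nondegeneracy]\label{Thm:Uni}
Let $f$ be strictly increasing on $[0,r_*)$ and let $\si$ be supersonic.
\begin{enumerate}
\item Up to shifts, there is at most one nonnegative solitary wave $R$ with speed $\si$. After a suitable shift it is even, with $R'(x)<0$ for all $x>0$.
\item If $f(r)\ge\vartheta\si^2r$ holds for all $r<0$ and some $0<\vartheta<1$, then every solitary wave with speed $\si$ is nonnegative.
\item If $f$ is continuously differentiable with $f'>0$ on $(0,r_*)$, and $R$ is a nonnegative solitary wave, then every continuous solution to $\si^2\phi=\La\ast(f'(R)\phi)$ with $\phi(\pm\infty)=0$ is a multiple of $R'$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Preliminaries} The second claim holds because a negative minimum at $x_0$ would imply $R(x_0)\ge\vartheta R(x_0)$. A nonnegative solitary wave is strictly positive, since $R(x_0)=0$ forces $R=0$ on $(x_0-1,x_0+1)$. For two such waves $R_1$, $R_2$ we set
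\begin{align*}
w_s(x):=R_1(x-s)-R_2(x)\,,\qquad g_s(x):=\si^{-2}\Big(f\big(R_1(x-s)\big)-f\big(R_2(x)\big)\Big)\,.
\end{align*}
On any compact $s$-interval this family meets the hypotheses of Lemma \ref{Lem:Sign}, except possibly for $w_s\not\equiv0$. Moreover,
\begin{align}\label{Eqn:OneSided}
g_s(x)\ge\vartheta\min\{w_s(x),0\}\qquad\text{whenever}\quad R_2(x)\le\varrho\,.
\end{align}
For all sufficiently negative $s$ we have $w_s(s)>0>w_s(0)$ and hence $w_s\notin\calK$. Consequently, if $w_s\in\calK$ holds for some $s$, then Lemma \ref{Lem:Sign} implies $w_{s_0}\equiv0$ for some $s_0$.

\step{Symmetry and monotonicity} We first choose $R_2=R$ and $R_1=R(-\,\cdot)$. Then $w_s$ and $g_s$ are odd with respect to $s/2$, and
\begin{align*}
w_s(x)=\int_{s/2}^\infty\big(\La(x-y)-\La(x+y-s)\big)g_s(y)\dd y\qquad\text{for}\quad x\ge s/2\,.
\end{align*}
The kernel is nonnegative with integral at most $1$. For large $s$, estimate \eqref{Eqn:OneSided} holds on $[s/2,\infty)$ and excludes a negative minimum of $w_s$ there, so $w_s\in\calK$. Hence $w_{s_0}\equiv0$ for some $s_0$. This value is unique, because otherwise $R$ would be periodic. After a shift we have $s_0=0$, so $R$ is even. Lemma \ref{Lem:Sign} now applies on every compact subinterval of $(0,\infty)$ and gives $-2R'(s/2)=w_s'(s/2)>0$ for all $s>0$.

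\step{Uniqueness} Now let $R_1$ and $R_2$ be even and decreasing on $(0,\infty)$, and let $s$ be large. Then $w_s>0$ holds on $[s-1,s]$ and $R_2\le\varrho$ on $[s-1,\infty)$, so the tail principle gives $w_s\ge0$ on $[s,\infty)$. Exchanging the roles of the waves we find $w_s\le0$ on $(-\infty,0]$. Since $w_s$ is increasing on $[0,s]$, it belongs to $\calK$. Thus $R_2$ is a shift of $R_1$.

\step{Nondegeneracy} If $\phi$ were not a multiple of $R'$, the functions $w_s:=-R'\cos s+\phi\sin s$ and $g_s:=\si^{-2}f'(R)w_s$ would meet the hypotheses of Lemma \ref{Lem:Sign} on $I=[0,\pi]$. This is impossible because $w_0\in\calK$ and $w_\pi\notin\calK$.
\end{proof}

\subsection{High-energy limit for polynomial forces}

It was pointed out in \cite{Her17} that polynomial forces lead to a nonlocal limit equation and are not accessible to ODE methods. Theorem \ref{Thm:Uni} identifies the limit in this case.

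\begin{corollary}[convergence to the wave of the homogeneous chain]\label{Cor:Poly}
Suppose that $r_*=\infty$ and that $f(\theta A)/f(A)\to\theta^n$ holds for some $n>1$ and all $0<\theta<1$. Along any sequence of localized waves with $L=\infty$ and $A\to\infty$ we have
\begin{align*}
\|R/A-\rho\|_\infty\to0\,,\qquad f(A)/(\si^2A)\to\gamma\,,
\end{align*}
where $(\rho,\gamma)$ is the unique solution to $\rho=\gamma\La\ast\rho^n$ with $0\le\rho\le\rho(0)=1$ and $\rho(\pm\infty)=0$.
\end{corollary}

\begin{proof}
By monotonicity, $f(\theta A)/f(A)$ converges uniformly on $0\le\theta\le1$, and $Af(A)/\Phi(A)\to n+1$. Thanks to \eqref{Eqn:Apriori} we can pass to a subsequence such that $f(A)/(\si^2A)\to\gamma\ge1$ and $R/A\to\rho$ locally uniformly. The limit is even and unimodal, and it solves $\rho=\gamma\La\ast\rho^n$.

Assume that $\rho_\infty:=\rho(\infty)$ is positive, so that $\gamma\rho_\infty^{n-1}=1$. We recenter each wave at a point $x_A>0$ with $R(x_A)=\frac12\rho_\infty A$ and note that $x_A\to\infty$. A further subsequence converges to a nonincreasing solution $\tilde\rho$ with $0\le\tilde\rho\le\rho_\infty$ and $\tilde\rho(0)=\frac12\rho_\infty$. For $G:=\gamma\tilde\rho^n$, the function $\La\ast G-G=\tilde\rho-G$ is then nonnegative and positive at $0$. However, its integral over $[-X,X]$ tends to zero as $X\to\infty$, because $\La$ is even with unit mass and $G$ has limits at $\pm\infty$. This contradiction shows $\rho_\infty=0$, and unimodality makes the convergence uniform.

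Finally, $\gamma^{1/(n-1)}\rho$ is a solitary wave with unit speed for the force $r^n$. By Theorem \ref{Thm:Uni}, the pair $(\rho,\gamma)$ is unique and does not depend on the subsequence.
\end{proof}

\subsection{Stability of fast waves}

We fix $0<a<\frac12$ and denote by $\ell^2_a$ the space of scalar or vector-valued sequences with finite norm $\|w\|_{\ell^2_a}:=\|\exp(aj)w_j\|_{\ell^2}$. The even, nonnegative solitary wave with speed $\si$ provides the lattice states
\begin{align*}
\calU(\si,\tau)_j:=\big(R(j-\tau),\,-\si V(j-\tfrac12-\tau)\big)\,,
\end{align*}
and $t\mapsto\calU(\si,\tau+\si t)$ solves \eqref{Eqn:FPU}.

\begin{theorem}[asymptotic stability]\label{Thm:Stab}
Let $\Phi$ be superpolynomial and twice continuously differentiable, with $\Phi''>0$ on $[0,r_*)$ and $\Phi\Phi''\le Cf^2$ near $r_*$. For every sufficiently large $\si_0$ there exists, up to shifts, exactly one nonnegative solitary wave with speed $\si_0$, and there are constants $\eta_0,\nu,C_0>0$ with the following property. If a solution $u=(r,v)$ to \eqref{Eqn:FPU} satisfies
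\begin{align*}
\|u(0)-\calU(\si_0,0)\|_{\ell^2}^2+\|u(0)-\calU(\si_0,0)\|_{\ell^2_a}\le\eta\le\eta_0\,,
\end{align*}
then there exist $\si_\infty$, $\tau_\infty$ with $|\si_\infty-\si_0|+|\tau_\infty|\le C_0\eta$ such that $w(t):=u(t)-\calU(\si_\infty,\tau_\infty+\si_\infty t)$ obeys
\begin{align*}
\|w(t)\|_{\ell^2}^2\le C_0\eta\,,\qquad\big\|\exp\big(a(j-\si_\infty t)\big)w_j(t)\big\|_{\ell^2}\le C_0\eta\exp(-\nu t)\qquad\text{for all}\quad t\ge0\,.
\end{align*}
\end{theorem}

\begin{proof}
\step{Branch of waves} By Theorem \ref{Thm:Uni}, any fast nonnegative solitary wave is, after a shift, localized with $L=\infty$. By \eqref{Eqn:Kappa} and \eqref{Eqn:Apriori}, the limits $\si\to\infty$ and $A\nearrow r_*$ are equivalent, so the results of \S\ref{sect:Asymp} apply. In particular, $R$ belongs to the Banach space of even continuous functions with $\sup_x\exp(|x|/2)|R(x)|<\infty$.

Set $Q:=\si^{-2}f'(R)$. On this space, $\phi\mapsto\La\ast(Q\phi)$ is the sum of a contraction and a compact operator, and $1$ is not an eigenvalue by Theorem \ref{Thm:Uni}. The implicit function theorem provides a continuously differentiable local branch parametrized by $\si$. Its elements are nonnegative by the argument for the second claim in Theorem \ref{Thm:Uni}, as only small negative values could occur. The set of large speeds that admit a wave is therefore open. It is unbounded by Proposition \ref{Prop:Existence}. It is also closed, because for bounded speeds \eqref{Eqn:Apriori} and the exponential decay give compactness. Hence it contains all large speeds. By dominated convergence, $\calU$ is continuously differentiable with values in $\ell^2_a\cap\ell^2_{-a}$.

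\step{Monodromy operator} Let $\calM$ be the linearization at $\calU(\si,0)$ of the time-$1/\si$ map of \eqref{Eqn:FPU}, followed by the shift $(w_j)\mapsto(w_{j+1})$. On $\ell^2_a$ we can pass to displacements via $r_j=q_{j+1}-q_j$, which is an isomorphism. With $\tau$ as time variable, the linearized chain reads
\begin{align}\label{Eqn:Lin}
q_j''=Q(j-\tau)(q_{j+1}-q_j)-Q(j-1-\tau)(q_j-q_{j-1})\,.
\end{align}
Thus $\calM$ is conjugate to the operator $\widetilde\calM$ that propagates $(q,q')$ from $\tau=-\frac12$ to $\tau=\frac12$ and then shifts the index. We now determine its limit points as $\si\to\infty$.

\step{Estimates for the coefficient} Where $R\le r_0$, we have $Q\le C/\si^2$. The integral of $Q$ over the rest of $[\frac12,\infty)$ is, due to $-R'\ge\frac12R$ and \eqref{Eqn:K}, bounded by
\begin{align*}
\frac2{\si^2}\int_{r_0}^{3A/4}\frac{f'(r)}r\dd r\le\frac{C}{\si^2}\,k(\tfrac34A)\le C\kappa_{3/4}\,.
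\end{align*}
This gives
\begin{align}\label{Eqn:Q1}
\int_{-1/2}^{1/2}\sup_{j\ne0}Q(j-\tau)\dd\tau\to0\,.
\end{align}
Next we set $\ell:=\Phi(A)/f(A)$ and $b:=m/(2F(0))$, so that $b\asymp\ell/A\to0$. By hypothesis, $\Phi/f$ has a bounded derivative near $r_*$, and $f'/f\le Cf/\Phi$. Hence $f\ge\frac12f(A)$ and $f'\le Cf(A)/\ell$ hold on $[A-c\ell,A]$. Using $|R'|\le m$ we find $c_1>0$ such that $F\ge\frac12F(0)$ and $Q\le C/b^2$ on $[0,c_1b]$. It follows that $M(x)\ge cmx/(b+x)$. Since $Q\le3|F'|/M$ by Lemma \ref{Lem:Elem}, we obtain
\begin{align}\label{Eqn:Q2}
\int_0^{1/2}(b+x)Q\dd x\le C+\frac Cm\int_0^{1/2}x|F'|\dd x\le C\,.
\end{align}
Let $\widetilde Q$ be the even function that equals $Q(1-J/M)$ on $(0,\frac12]$. It satisfies $0\le\widetilde Q\le Q$, and $J(x)\le2xF(\frac12)$ implies
\begin{align}\label{Eqn:Q3}
\int_0^{1/2}|Q-\widetilde Q|\dd x\le\frac{CF(\frac12)}m\int_0^{1/2}(b+x)Q\dd x\to0\,.
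\end{align}

\step{Linearized collision} Because $M''=2QR'=-2\widetilde QM$, the odd function $\phi_o:=M/m$ solves $\phi''=-2\widetilde Q\phi$ on $[-\frac12,\frac12]$. It satisfies $|\phi_o|\le1$, $\phi_o(\frac12)\to1$, and $\phi_o'(\frac12)\to0$. Let $\phi_e$ be the even solution with $\phi_e(0)=b$, so that $\phi_o'\phi_e-\phi_o\phi_e'=1$. Gronwall's inequality and \eqref{Eqn:Q2} give $|\phi_e(x)|\le C(b+|x|)$, and the Wronskian then shows $\phi_e'(\frac12)\to-1$. Along any subsequence with $\phi_e(\frac12)\to\zeta$, the transfer matrix for $(\phi,\phi')$ from $-\frac12$ to $\frac12$ therefore converges to
\begin{align}\label{Eqn:Transfer}
\begin{pmatrix}1&\zeta\\0&-1\end{pmatrix}\begin{pmatrix}-1&\zeta\\0&1\end{pmatrix}^{-1}=\begin{pmatrix}-1&2\zeta\\0&-1\end{pmatrix}.
\end{align}
Moreover, variation of constants with the kernel $\phi_o(x)\phi_e(y)-\phi_e(x)\phi_o(y)$ shows that every solution to $\phi''+2\widetilde Q\phi=g$ obeys
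\begin{align}\label{Eqn:Duhamel}
\sup_{|x|\le1/2}|\phi(x)|+|\phi'(\tfrac12)|\le C\Big(|\phi(-\tfrac12)|+|\phi'(-\tfrac12)|+\int_{-1/2}^{1/2}|g|\dd x\Big)\,.
\end{align}

\step{Spectrum of $\calM$} Consider the reduced version of \eqref{Eqn:Lin} in which the bond between the particles $0$ and $1$ has the coefficient $\widetilde Q(\tau)$ and all other bonds are removed. In this system $q_1-q_0$ solves $\phi''=-2\widetilde Q\phi$, while $q_0+q_1$ and all other $q_j$ are affine in $\tau$. The full system has an additional force $B(\tau)q$, and by \eqref{Eqn:Q1} and \eqref{Eqn:Q3} the integral of the operator norm of $B$ on $\ell^2_a$ tends to zero. In view of \eqref{Eqn:Duhamel}, the difference between the two propagators from $-\frac12$ to $\frac12$ tends to zero in norm.

By \eqref{Eqn:Transfer}, every norm limit of $\widetilde\calM$ is thus a bounded, upper triangular block operator with respect to $(q,q')$. Both diagonal blocks equal
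\begin{align*}
(\mathcal Bq)_0=q_0\,,\qquad(\mathcal Bq)_{-1}=q_1\,,\qquad(\mathcal Bq)_j=q_{j+1}\quad\text{for}\quad j\ne-1,0\,.
\end{align*}
The operator $\mathcal B$ is the direct sum of the identity on one coordinate and an operator of norm $\exp(-a)$. Riesz projections depend continuously on the operator, and any sequence $\si\to\infty$ has a subsequence as above. For all large $\si$, the spectrum of $\calM$ in $\{|\lambda|\ge\exp(-a/2)\}$ hence consists of eigenvalues with total algebraic multiplicity $2$. On the other hand, differentiating the family of waves yields
\begin{align*}
\calM\,\partial_\tau\calU=\partial_\tau\calU\ne0\,,\qquad\calM\,\partial_\si\calU=\partial_\si\calU+\si^{-1}\partial_\tau\calU\,.
\end{align*}
These two vectors are linearly independent and therefore span the range of the corresponding Riesz projection $\mathcal P$. We now fix a large $\si_0$, allow constants to depend on it, and choose an integer $n\geq1$ with $\|\calM^n(1-\mathcal P)\|\le\frac14$.

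\step{Nonlinear iteration} Consider a state $\calU(\si,\tau)+w$ with $(\si,\tau)$ close to $(\si_0,0)$ and $w$ small in $\ell^2\cap\ell^2_a$. On bounded time intervals, the perturbation solves a linear chain whose coefficients are difference quotients of $f$, and these are uniformly close to the coefficients of the linearization at $\calU(\si_0,0)$. After time $n/\si$ and $n$ index shifts we thus arrive at $\calU(\si,\tau)+\calM^nw$, up to an error $o(\|w\|_{\ell^2_a})$ in $\ell^2_a$. With $\calM^n\mathcal Pw=\hat\si\,\partial_\si\calU+\hat\tau\,\partial_\tau\calU$, this state can be written as $\calU(\si+\hat\si,\tau+\hat\tau)+\hat w$, where
\begin{align*}
\|\hat w\|_{\ell^2_a}\le\tfrac12\|w\|_{\ell^2_a}\,,\qquad|\hat\si|+|\hat\tau|\le C\|w\|_{\ell^2_a}\,,\qquad\|\hat w\|_{\ell^2}\le C\|w\|_{\ell^2}+C\|w\|_{\ell^2_a}\,.
\end{align*}
As long as this step can be repeated, it produces triples $(\si_i,\tau_i,w_i)$ with
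\begin{align*}
\|w_i\|_{\ell^2_a}+|\si_{i+1}-\si_i|+|\tau_{i+1}-\tau_i|\le C\eta\,2^{-i}\,.
\end{align*}
The energy $H=\sum_j\big(\frac12v_j^2+\Phi(r_j)\big)$ is conserved. Its gradient at the waves is bounded in $\ell^2_{-a}$, and $\Phi''>0$ ensures
\begin{align*}
H(\calU+w)-H(\calU)-\langle H'(\calU),w\rangle\asymp\|w\|_{\ell^2}^2
\end{align*}
for small $w$. Since $|H(\calU(\si_i,\tau_i))-H(\calU(\si_0,0))|\le C\eta$, we get $\|w_i\|_{\ell^2}^2\le C\eta$ with $C$ independent of $i$. For small $\eta_0$ the iteration therefore never stops.

At time $t_i:=\sum_{l<i}n/\si_l$ the wave has the phase $in+\tau_i$. Both $\si_i$ and
\begin{align*}
in+\tau_i-\si_\infty t_i=\tau_i+n\sum_{l<i}\big(1-\si_\infty/\si_l\big)
\end{align*}
converge with error $O(\eta\,2^{-i})$, and we denote their limits by $\si_\infty$ and $\tau_\infty$. This proves the assertions at the times $t_i$, and Gronwall's inequality covers the times in between.
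\end{proof}

\appendix
\section{Proof of Proposition \ref{Prop:Existence}}\label{app}

\step{Growth of the force} Let $\Phi$ be superpolynomial. The function $k$ is continuous, positive, and bounded near $0$. If $r_*<\infty$, then $k\asymp f$ holds on $[r_0,r_*)$, and \eqref{Eqn:K} follows. If $r_*=\infty$, then $f(r)/f(2r)\le4\Phi(\frac32r)/\Phi(2r)\to0$, so $k(2r)\ge2k(r)$ holds for large $r$. Since $k(r)\le2k(s)$ for $r\le s\le2r$, a dyadic decomposition gives \eqref{Eqn:K} again. In both cases, \eqref{Eqn:Kappa} follows from \eqref{Eqn:K} and $(\tilde\theta-\theta)Af(\theta A)\le\Phi(\tilde\theta A)$ for $\frac12\le\theta<\tilde\theta<1$.

\step{A priori bounds} Let $G\ge0$ be even, $2L$-periodic, and nonincreasing on $[0,L)$. These properties are preserved by convolution with $\chi$, as also used in \cite{Her10}. Formula \eqref{Eqn:RPrime} and Chebyshev's integral inequality on $[0,\frac12]$ imply
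\begin{align}\label{Eqn:App1}
\|(\La\ast G)'\|_\infty\le\int_{-1/2}^{1/2}G\dd x\le\tfrac43(\La\ast G)(0)\,.
\end{align}
If $G=f(R)$ with $R(x)\ge A(1-\frac43|x|)$, we further obtain
\begin{align}\label{Eqn:App2}
(\La\ast G)(0)\ge\frac32\int_0^{1/2}f\big(A(1-\tfrac43x)\big)\dd x=\frac9{8A}\big(\Phi(A)-\Phi(\tfrac13A)\big)\ge\frac{3\Phi(A)}{4A}\,.
\end{align}
Together with $\si^2A=(\La\ast f(R))(0)\le f(A)$, these estimates give \eqref{Eqn:Apriori} without any growth condition. From now on, $\Phi$ is superpolynomial.

\step{Concentration} From $A=(\La\ast F)(0)$ we get $F(x)\le A/x$ for $0<x\le1$. From \eqref{Eqn:RPrime} and $R(x)\le\int_{x-1}^{x+1}F\dd y$ we get
\begin{align}\label{Eqn:App3}
-R'(x)\ge R(x)-2\int_x^{x+1}F\dd y\,.
\end{align}
Fix $0<\eta\le\frac12$, set $\theta:=1-\eta/20$, and choose $0<x_\theta<L-1$ with $R(x_\theta)=\theta A$. By \eqref{Eqn:Apriori} we have $F\le\frac43\kappa_\theta R$ on $[x_\theta,L)$.

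Assume that $x_\theta>\eta$. For $x_\theta-\eta/10\le x\le x_\theta$ we then have $\int_x^{x+1}F\dd y\le\frac19A+o(A)$, so \eqref{Eqn:App3} gives $-R'(x)>\frac12A$. This leads to $R(x_\theta-\eta/10)>A$, which is impossible. Hence $x_\theta\le\eta$, and \eqref{Eqn:App3} yields $-R'\ge\frac12R$ on $[\eta,L-1)$. Consequently,
\begin{align*}
\int_\eta^LF\dd x\le\tfrac43\kappa_\theta\int_\eta^LR\dd x\le4\kappa_\theta A=o(A)\,.
\end{align*}
Since $\eta$ was arbitrary, the other limits follow from $R=\La\ast F$ and $R(0)=A$.

\step{Existence} Let $\mathcal S$ be the set of all nonnegative, even, $2L$-periodic functions $R$ that are nonincreasing on $[0,L)$, have Lipschitz constant at most $\frac43A$, and satisfy
\begin{align*}
R(0)=A\,,\qquad R(x)\le\tfrac34A\exp(\tfrac12-x)\quad\text{for}\quad\tfrac12\le x<L\,.
\end{align*}
This set is convex, compact in the supremum norm, and contains the periodic extension of $A\La$. We claim that it is invariant under the continuous map
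\begin{align*}
\mathcal T(R):=A\,\frac{\La\ast G}{(\La\ast G)(0)}\,,\qquad G:=f(R)\,.
\end{align*}
In view of \eqref{Eqn:App1}, only the exponential bound needs to be checked. We write $G=G_1+G_2$, where $G_1$ is the restriction of $G$ to $[-\frac12,\frac12]$ and its periodic copies. The function $\La\ast G_1$ is convex on $[\frac12,\frac32]$ and vanishes on $[\frac32,L)$. At $x=\frac12$ it equals $\frac12\int_{-1/2}^{1/2}G\dd x\le\frac23(\La\ast G)(0)$. Its contribution to $\mathcal T(R)(x)$ for $\frac12\le x<L$ is therefore at most
\begin{align*}
\tfrac23A\max\{0,\tfrac32-x\}\le\tfrac23A\exp(\tfrac12-x)\,.
\end{align*}
By \eqref{Eqn:Kappa} and \eqref{Eqn:App2}, the contribution of $G_2$ is at most $C\kappa_{3/4}A\exp(\frac12-x)$. The claim thus holds for $A$ close to $r_*$. Schauder's theorem provides a fixed point, which solves \eqref{Eqn:TW} with $\si^2=(\La\ast G)(0)/A$. It is localized because $R(1)\le\frac34A\exp(-\frac12)<\frac12A$. \qed

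\end{document}
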